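# Stable homology of the universal moduli space of flat connections, without Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Galatius and Kitchloo computed the stable homology of the moduli space of Riemann surfaces with a flat $G$-bundle. They compared flat connections with arbitrary connections using the Atiyah–Bott stratification and the convergence of the Yang–Mills flow. We replace both by two elementary arguments. First, the equation $aba^{-1}b^{-1}=z$ is a fixed point problem for a $1$-Lipschitz self-map of a convex polytope, so its solution set is nonempty and connected. Second, a partition of unity shares a lifting problem of dimension less than $g$ among $g$ commutators, each of which has only paths to lift.

## 1. Introduction

Let $G$ be a compact, connected, semisimple Lie group. Let $\Sigma$ be a closed oriented surface of genus $g\ge1$, and $\mathrm{Diff}$ its group of orientation-preserving diffeomorphisms. A principal $G$-bundle $E\to\Sigma$ is classified by an element $\gamma\in H_2(BG)=\pi_1G$. The universal moduli space of flat connections is the homotopy quotient
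$$\mathcal M^G_{g,\gamma}=\big(J(\Sigma)\times\mathcal A_{\rm flat}(E)\big)/\!/\mathrm{Aut}(E).$$
Here $J(\Sigma)$ is the contractible space of complex structures, $\mathcal A_{\rm flat}(E)$ is the space of flat connections, and $\mathrm{Aut}(E)$ is the group of automorphisms of $E$ covering elements of $\mathrm{Diff}$. All three carry the $C^\infty$ topology.

Write $\mathbb{CP}^\infty_{-1}$ for the Thom spectrum of minus the canonical line bundle over $\mathbb{CP}^\infty$, and $\Omega^\infty_\bullet$ for the base point component of an infinite loop space.

**Theorem 1.** *The Pontryagin–Thom map, translated to the base point component, induces isomorphisms*
$$H_q(\mathcal M^G_{g,\gamma})\cong H_q\big(\Omega^\infty_\bullet(\mathbb{CP}^\infty_{-1}\wedge BG_+)\big)$$
*with any constant coefficients for $3q\le 2g-3$. In particular this holds for $2q+4\le g$, and the left side is then independent of $g$ and $\gamma$. In the latter range it also holds for every connective generalized homology theory.*

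### Previous work

For $2q+4\le g$ this is the main theorem of Cohen, Galatius and Kitchloo [CGK, Theorem 1]. Their proof, the only one I know, reduces it to the following theorem about continuous maps. For a simply connected space $X$ and $\gamma\in H_2(X)$, put
$$\mathcal S_{g,\gamma}(X)=\{f:\Sigma\to X\mid f_*[\Sigma]=\gamma\}/\!/\mathrm{Diff}.$$

**Theorem S** (Cohen–Madsen [CM1], Randal-Williams [RW], using [GMTW]). *The translated Pontryagin–Thom map $\mathcal S_{g,\gamma}(X)\to\Omega^\infty_\bullet(\mathbb{CP}^\infty_{-1}\wedge X_+)$ is an isomorphism on $H_q(-;\mathbb Z)$ for $3q\le2g-3$.*

The original argument for closed surfaces contained an error (see [CM2]). The integral statement for closed surfaces, in this range, is due to [RW], and it accounts for the larger range in Theorem 1.

The reduction in [CGK] rests on the high connectivity of $\mathcal A_{\rm flat}(E)$. To prove this, they identify connections with holomorphic structures and use the codimensions of the Harder–Narasimhan strata [AB]. They then retract the semistable stratum onto the flat connections, using the convergence of the Yang–Mills flow proved by Daskalopoulos [D] and Råde [Rå]. Ramras [Ra] found the exact connectivity for trivial $U(n)$-bundles, also by Yang–Mills theory.

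### What is new

The contribution of this paper is an elementary proof of the following result, and hence a new proof of Theorem 1.

**Theorem 2.** *The space $\mathcal A_{\rm flat}(E)$ is $(g-2)$-connected.*

Apart from standard bundle theory, the proof uses textbook facts about compact Lie groups, Brouwer's fixed point theorem, and the triangulability of real algebraic sets. It needs no holomorphic bundles, stratifications, Morse theory or nonlinear PDE. Yang–Mills theory gives a larger connectivity bound, but $g-2$ already covers the whole range of Theorem S.

Sections 2 and 3 contain the new argument, and Section 4 is the routine translation into connections. Like [CGK], we finish with Theorem S. Some such input is unavoidable, since for $G=1$ Theorem 1 consists of Harer stability [H] and the Madsen–Weiss theorem [MW]. For readers who prefer not to quote Theorem S, an optional appendix derives its homology isomorphism from those two theorems and general facts about loop spaces.

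### Notation

Fix an invariant inner product on the Lie algebra $\mathfrak g$. Let $d$ be the resulting bi-invariant distance on $G$ and $r_0$ the injectivity radius. Put $I=[0,1]$, and define
$$c:G^2\to G,\qquad c(a,b)=aba^{-1}b^{-1},$$
$$\mu:(G^2)^g\to G,\qquad \mu(x^1,\dots,x^g)=c(x^1)\cdots c(x^g).$$
With $\pi=\pi_1\Sigma$, we have $R:=\mu^{-1}(1)=\mathrm{Hom}(\pi,G)$. A map is *$n$-connected* if all its homotopy fibres are $(n-1)$-connected.

## 2. One commutator

We use the following elementary fact, which holds because the map in question is closed.

$(*)$ *If a continuous map between compact Hausdorff spaces has nonempty connected fibres, then the preimage of every connected set is connected.*

Suppose for now that $G$ is simply connected. Let $T$ be a maximal torus and $\Delta\subset\mathfrak t$ a closed alcove. This is a compact convex polytope and a fundamental domain for the affine Weyl group. We need two classical facts [Bou, Ch. IX, §5]:

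* Each $y\in G$ is conjugate to $e^{\theta(y)}$ for exactly one $\theta(y)\in\Delta$.
* The centralizer of each element of $G$ is connected.

The map $\theta$ is well known to be $1$-Lipschitz:
$$|\theta(y)-\theta(y')|\le d(y,y').\tag{1}$$
To see this, take a shortest geodesic from the conjugacy class of $y$ to that of $y'$. After conjugation it has the form $s\mapsto e^\lambda e^{s\xi}$, $s\in I$, with $\lambda=\theta(y)$ and $|\xi|\le d(y,y')$. It is perpendicular to the class of $e^\lambda$, which means that $\mathrm{Ad}(e^\lambda)\xi=\xi$. Since $T$ is a maximal torus of the centralizer of $e^\lambda$, we may conjugate further so that $\xi\in\mathfrak t$. Then $\theta(y')$ is the image of $\lambda+\xi$ under the folding map $\mathfrak t\to\Delta$. The folding map is continuous and is an isometry on each alcove, so it is $1$-Lipschitz. This proves (1).

In the next lemma, nonemptiness is Gotô's theorem [Go], and connectedness is known from the theory of group-valued moment maps [AMM, Theorem 7.2]. We prove both directly.

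**Lemma 3.** *If $G$ is simply connected, then $c^{-1}(z)$ is nonempty and connected for every $z\in G$.*

*Proof.* For $k\in G$ define
$$f_k:\Delta\to\Delta,\qquad f_k(\lambda)=\theta(zke^\lambda k^{-1}).$$
This map is $1$-Lipschitz, by (1) and the inequality $d(e^\lambda,e^{\lambda'})\le|\lambda-\lambda'|$. Its fixed set is nonempty by Brouwer's theorem.

The fixed set is also convex, by a classical argument. Let $\lambda$ lie on the segment between fixed points $\lambda_0$ and $\lambda_1$. Then $f_k(\lambda)$ lies in the closed balls of radius $|\lambda-\lambda_j|$ about $\lambda_j$, for $j=0,1$. These two balls meet only at $\lambda$.

By $(*)$, applied to the projection to $G$, the compact set $\{(k,\lambda):f_k(\lambda)=\lambda\}$ is nonempty and connected. So is its image under $(k,\lambda)\mapsto ke^\lambda k^{-1}$, which is
$$Y=\{b\in G: zb\text{ is conjugate to }b\}.$$
The equation $c(a,b)=z$ says $aba^{-1}=zb$. Hence $(a,b)\mapsto b$ maps $c^{-1}(z)$ onto $Y$, and the fibre over $b$ is a coset of the centralizer of $b$. Apply $(*)$ again. ∎

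We now drop the assumption that $G$ is simply connected.

**Lemma 4.** *Let $p:I\to G$ be a path, $x\in c^{-1}(p(0))$, and $\varepsilon>0$. There is a path $\tilde p$ in $G^2$ starting at $x$ with $d(c(\tilde p(s)),p(s))<\varepsilon$ for all $s$.*

*Proof.* The universal cover of $G$ is compact, and the covering homomorphism does not increase distances. By lifting first $x$ and then $p$, we may assume that $G$ is simply connected.

Choose $0=s_0<\dots<s_n=1$ so that each $p([s_{j-1},s_j])$ lies in an open ball $B_j$ of radius $\varepsilon/2$. Choose $x_j\in c^{-1}(p(s_j))$, with $x_0=x$. By Lemma 3 and $(*)$, the open set $c^{-1}(B_j)$ is connected, hence path connected. Define $\tilde p$ on $[s_{j-1},s_j]$ to be a path in this set from $x_{j-1}$ to $x_j$. ∎

## 3. Many commutators

One commutator approximately lifts a single path. We show that $g$ commutators approximately lift any family of paths of dimension less than $g$. The colouring used in the proof is a familiar device from dimension theory.

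**Proposition 5.** *Let $P$ be a compact polyhedron of dimension less than $g$. Let $x=(x^1,\dots,x^g):P\to(G^2)^g$ be continuous, and let $h_s:P\to G$ be a homotopy with $h_0=\mu x$. For every $\varepsilon>0$ there is a homotopy $x_s$ with $x_0=x$ and $d(\mu x_s,h_s)<\varepsilon$ everywhere.*

*Proof.* **Step 1.** Suppose that $h_s(t)=e^{s\eta(t)}\mu(x(t))$ for a continuous map $\eta:P\to\mathfrak g$. Put
$$c_i=c\circ x^i,\qquad \eta_i=\mathrm{Ad}(c_1\cdots c_{i-1})^{-1}\eta,\qquad \phi_i(t,s)=e^{s\eta_i(t)}c_i(t).$$
Moving the exponentials to the left gives
$$\phi_1(t,s_1)\cdots\phi_g(t,s_g)=e^{(s_1+\dots+s_g)\eta(t)}\mu(x(t)).\tag{2}$$
So the motion can be shared among the $g$ factors in any proportions.

Let $\delta=\varepsilon/(3g)$. By uniform continuity, we can triangulate $P$ so finely that any two points $t,t'$ of one simplex satisfy
$$d\big(c(wx^i(t)),c(wx^i(t'))\big)<\delta,\qquad d\big(\phi_i(t,s),\phi_i(t',s)\big)<\delta\tag{3}$$
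for all $i$, all $s\in I$, and all $w$ in the group $G^2$.

Pass to the barycentric subdivision, and give the barycentre of each $j$-simplex the colour $j+1\in\{1,\dots,g\}$. The vertices of each new simplex have distinct colours. Let $\ell_v:P\to I$ be the barycentric coordinate of the vertex $v$, and let $m_i$ be the sum of the $\ell_v$ over vertices of colour $i$. Thus $\sum_i m_i=1$.

For each vertex $v$ of colour $i$, Lemma 4 gives a path $w_v$ in $G^2$ with $w_v(0)=1$ and
$$d\big(c(w_v(s)x^i(v)),\phi_i(v,s)\big)<\delta\qquad(s\in I).\tag{4}$$
Define
$$x^i_s(t)=\Big(\prod_{v\text{ of colour }i}w_v\big(s\,\ell_v(t)\big)\Big)\,x^i(t).$$
This is continuous, and $x_0=x$. We claim that
$$d\big(c(x_s^i(t)),\ \phi_i(t,s\,m_i(t))\big)<3\delta.$$
At most one vertex $v$ of colour $i$ has $\ell_v(t)>0$. If there is none, both points equal $c_i(t)$. If there is one, then $m_i(t)=\ell_v(t)$, and the claim follows from (4) and the two inequalities (3) with $t'=v$.

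Since $d$ is bi-invariant, errors at most add under multiplication. Hence (2) gives $d(\mu x_s,h_s)<3g\delta=\varepsilon$.

**Step 2.** Let $h$ be arbitrary. We may assume $2\varepsilon<r_0$, and it suffices to achieve error $4\varepsilon$. Choose $0=s_0<\dots<s_n=1$ so that $d(h_s,h_{s'})<\varepsilon$ whenever $s,s'\in[s_j,s_{j+1}]$.

Suppose $x_s$ has been constructed up to time $s_j$, with $d(\mu x_{s_j},h_{s_j})<\varepsilon$. Then $h_{s_{j+1}}=e^{\eta}\mu x_{s_j}$ for a continuous $\eta$ with $|\eta|<2\varepsilon$. Apply Step 1 to this $\eta$, and rescale time to $[s_j,s_{j+1}]$. At time $s_{j+1}$ the error is again less than $\varepsilon$. At intermediate times it is less than $\varepsilon+2\varepsilon+\varepsilon$. ∎

The homotopy fibre of $\mu$ is
$$F=\{(x,p)\mid x\in G^{2g},\ p:I\to G,\ p(0)=\mu(x),\ p(1)=1\}.$$
It contains the actual fibre $R$ as the set of pairs with $p$ constant.

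**Corollary 6.** *The inclusion $R\subset F$ is $(g-1)$-connected.*

*Proof.* The pair $(G^{2g},R)$ consists of compact real algebraic sets, so it can be triangulated [BCR, Theorem 9.2.1]. Hence $R$ has a neighbourhood $U$ in $G^{2g}$ that deformation retracts onto $R$ and on which $d(\mu,1)<r_0$. By compactness, $U$ contains $\{d(\mu,1)<\varepsilon\}$ for some $0<\varepsilon<r_0$. Embed $U$ in $F$ by giving $x$ the path $u\mapsto e^{(1-u)\log\mu(x)}$. Then $R\subset U\subset F$, and the first inclusion is a homotopy equivalence.

It therefore suffices to deform any map $(D^k,S^{k-1})\to(F,R)$ with $k<g$ into $U$, keeping $S^{k-1}$ in $U$. Such a map consists of $x:D^k\to G^{2g}$ and a homotopy $h_s$ from $\mu x$ to $1$ that is constantly $1$ on $S^{k-1}$.

Take $x_s$ from Proposition 5, and write $\mu x_s=e^{\zeta_s}h_s$ with $|\zeta_s|<\varepsilon$. Then
$$\big(x_s,\ u\mapsto e^{(1-u)\zeta_s}\,h_{s+u(1-s)}\big),\qquad s\in I,$$
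is a homotopy of maps $D^k\to F$. It starts at the given map because $\zeta_0=0$. On $S^{k-1}$, and also at $s=1$, the factor $h_{s+u(1-s)}$ equals $1$ for all $u$. So there the homotopy takes values in $U$. ∎

## 4. From representations to connections

This section is standard bundle theory. Compare [Ra, BR], where the fibre sequence below also appears.

*Proof of Theorem 2.* Let $B$ be the bar construction, which is functorial. For a finitely generated discrete group $\Gamma$ it gives a natural map
$$\mathrm{Hom}(\Gamma,G)\to\mathrm{Map}_*(B\Gamma,BG).$$
When $\Gamma$ is free of rank $n$, this is the usual weak equivalence $G^n\simeq(\Omega BG)^n$.

Let $\mathbb Z\to\Phi$ be the surface relator in the free group $\Phi$ of rank $2g$. It induces $\mu$ on $\mathrm{Hom}(-,G)$. The mapping cone $C$ of $B\mathbb Z\to B\Phi$ is homotopy equivalent to $\Sigma$. Taking homotopy fibres therefore gives weak equivalences
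$$F\to\mathrm{Map}_*(C,BG)\simeq\mathrm{Map}_*(\Sigma,BG).$$
By Corollary 6, the restriction $\beta:R\to\mathrm{Map}_*(\Sigma,BG)$ is $(g-1)$-connected. Explicitly, $\beta(\rho)$ is the composite
$$\Sigma\simeq C\to B\pi\xrightarrow{B\rho}BG.$$
It is covered by a based bundle map $E_\rho\to EG$, continuous in $\rho$, where $E_\rho=\tilde\Sigma\times_\rho G$ and $\tilde\Sigma$ is the universal cover. It remains to identify $\mathcal A_{\rm flat}(E)$ with a homotopy fibre of $\beta$.

Fix a base point of $E$. Parallel transport identifies $\mathcal A_{\rm flat}(E)$ homeomorphically with the space of pairs $(\rho,\psi)$, where $\rho\in R$ and $\psi:E_\rho\to E$ is a smooth based isomorphism. Here $\psi$ is recorded by the smooth map $\sigma:\tilde\Sigma\to E$, $\sigma(y)=\psi[y,1]$, which satisfies $\sigma(y\tau)=\sigma(y)\rho(\tau)$ for $\tau\in\pi$. Composing $\psi^{-1}$ with $E_\rho\to EG$ gives a commutative square
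$$\begin{array}{ccc}
\mathcal A_{\rm flat}(E)&\longrightarrow&\mathrm{Map}^G_*(E,EG)\\
\downarrow&&\downarrow\\
R&\xrightarrow{\ \beta\ }&\mathrm{Map}_*(\Sigma,BG).
\end{array}$$
The right vertical map is a Serre fibration, by the covering homotopy theorem. Its total space is weakly contractible, being the space of based sections of a bundle with fibre $EG$.

The left vertical map is locally trivial. To check this, embed $G$ in a unitary group. Choose a compactly supported smooth function $\chi\ge0$ on $\tilde\Sigma$ that equals $1$ at the base point and whose $\pi$-translates sum to $1$. For $\rho$ near $\rho_0$, the matrix
$$\sum_{\tau\in\pi}\chi(y\tau^{-1})\,\rho_0(\tau)^{-1}\rho(\tau)$$
is close to $G$ on a compact fundamental domain, and hence everywhere by equivariance. Let $n_\rho(y)$ be the nearest point of $G$ in the Hilbert–Schmidt norm. Then $n_\rho$ is smooth, based, continuous in $\rho$, and satisfies $n_\rho(y\tau)=\rho_0(\tau)^{-1}n_\rho(y)\rho(\tau)$. So $\sigma\mapsto\sigma n_\rho$ trivializes the map near $\rho_0$.

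On vertical fibres, the square induces the inclusion of the smooth based isomorphisms $E\to E_\rho$ into the continuous ones. This is a weak equivalence by smooth approximation. Hence the square is homotopy cartesian, and $\mathcal A_{\rm flat}(E)$ is weakly equivalent to a homotopy fibre of $\beta$. It is therefore $(g-2)$-connected. ∎

*Proof of Theorem 1.* The fibration $\mathcal M^G_{g,\gamma}\to B\mathrm{Aut}(E)$ has fibre $J(\Sigma)\times\mathcal A_{\rm flat}(E)$. By Theorem 2 it is an isomorphism on $H_q$ for $q\le g-2$.

Next we check that $B\mathrm{Aut}(E)\simeq\mathcal S_{g,\gamma}(BG)$. The space $W=\mathrm{Map}^G(E,EG)$ is weakly contractible. It fibres over the component $\mathrm{Map}(\Sigma,BG)_\gamma$, and the fibres are torsors for the continuous gauge group. The smooth gauge group $\mathcal G$ is weakly equivalent to the continuous one, so $W/\!/\mathcal G\to\mathrm{Map}(\Sigma,BG)_\gamma$ is a weak equivalence. Since $\mathrm{Diff}$ preserves $\gamma$, the group $\mathrm{Aut}(E)$ is an extension of $\mathrm{Diff}$ by $\mathcal G$. Comparing fibres over $B\mathrm{Diff}$ gives
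$$B\mathrm{Aut}(E)\simeq W/\!/\mathrm{Aut}(E)\simeq\mathcal S_{g,\gamma}(BG).$$

The space $BG$ is simply connected, and $3q\le2g-3$ implies $q\le g-2$. Theorem S now gives the integral statement, and the universal coefficient theorem gives it for all constant coefficients.

Finally, $2q+4\le g$ implies $3(q+1)\le2g-3$. The relative integral homology of the map then vanishes through degree $q+1$. The Atiyah–Hirzebruch spectral sequence gives the isomorphism in degree $q$ for every connective homology theory. ∎

**Remark.** The extension in [CGK, §4] to an arbitrary compact connected $G$, with central connections in place of flat ones, also follows. Let $Z$ be the identity component of the centre. A central connection on $E$ amounts to a flat connection on the $G/Z$-bundle $E/Z$ and a constant-curvature connection on the torus bundle $E/[G,G]$. The pairs consisting of a metric and a connection of the second kind form an affine bundle over a convex set. So Theorem 2 for $G/Z$ is all that is needed.

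## Appendix. Theorem S from Harer stability and Madsen–Weiss

The proof above is complete as it stands. Here we construct a map $\mathcal S_{g,\gamma}(X)\to\Omega^\infty_\bullet(\mathbb{CP}^\infty_{-1}\wedge X_+)$ that is a homology isomorphism for $3q\le 2g-3$. This suffices for the isomorphisms of Theorem 1, and we do not identify the map with the Pontryagin–Thom map. The method is the "decoupling" of Bödigheimer–Tillmann [BT] and Basualdo Bonatto [Bon]; see also Kranhold [K]. No novelty is claimed for it.

Let $X$ be a simply connected based CW complex. Let $\mathcal D$ be the topological category of finite disjoint unions of copies of $V=\mathbb R^2$, with orientation-preserving embeddings as morphisms. Put $A(U)=\mathrm{Map}_*(U^+,X)$, where $U^+$ is the one-point compactification. This is covariant in $U$, by extending maps by the base point. We quote four results.

1. **Harer stability** ([H]; range from [RW, §1.3]). Let $\Sigma_{g,n}$ be $\Sigma$ minus $n$ open discs. The map $B\mathrm{Diff}_\partial(\Sigma_{g,n})\to B\mathrm{Diff}$ is an isomorphism on $H_q$ for $3q\le2g$.
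2. **Madsen–Weiss** ([MW]; range from [RW]). There is a map $B\mathrm{Diff}\to\Omega^\infty_\bullet\mathbb{CP}^\infty_{-1}$ that is an isomorphism on $H_q$ for $3q\le2g-3$.
3. **Nonabelian Poincaré duality** (Salvatore, Segal, Lurie; see [AF, Corollary 4.6]). The natural map from the two-sided bar construction $B(\mathrm{Emb}^+(-,\Sigma),\mathcal D,A)$ to $\mathrm{Map}(\Sigma,X)$ is a weak equivalence.
4. **Recognition principles.** The functor $\Omega^V$ is an equivalence from the homotopy category of simply connected based $SO(2)$-spaces to that of grouplike framed $E_2$-algebras, where weak equivalences are those of underlying spaces [SW, Theorem 3.1]. The functor $\Omega^\infty$ is an equivalence from connective spectra to grouplike $E_\infty$-spaces [L, §5.2.6].

**Decoupling.** Put $L=B(*,\mathcal D,A)=\mathrm{hocolim}_{\mathcal D}A$. Taking homotopy orbits in result 3 gives
$$\mathrm{Map}(\Sigma,X)/\!/\mathrm{Diff}\ \simeq\ B\big(\mathrm{Emb}^+(-,\Sigma)/\!/\mathrm{Diff},\mathcal D,A\big)\ \longrightarrow\ B\mathrm{Diff}\times L.\tag{5}$$
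By isotopy extension, $\mathrm{Emb}^+(\sqcup_nV,\Sigma)/\!/\mathrm{Diff}\simeq B\mathrm{Diff}_\partial(\Sigma_{g,n})$. So in each simplicial degree, (5) is a disjoint union of products of an identity map with a map from result 1. By the Künneth theorem and the skeletal filtration, the relative homology of (5) vanishes for $3q\le2g$. Thus (5) is an isomorphism on $H_q$ for $3q\le2g-3$.

**Identifying $L$.** Framed $E_2$-algebras and $E_\infty$-spaces are symmetric monoidal functors to spaces, defined on $\mathcal D$ and on finite sets respectively. Restriction along $\pi_0:\mathcal D\to\mathrm{Fin}$ has a left adjoint given by left Kan extension [L, §3.1.3]. The one-point set is terminal in $\mathrm{Fin}$, so $L$ is the free $E_\infty$-space on the framed $E_2$-algebra $A=\Omega^VX$. It is grouplike, because $\pi_0L$ is generated by the image of the group $\pi_2X$.

For a connective spectrum $K$, the framed $E_2$-algebra underlying $\Omega^\infty K$ is $\Omega^V\Omega^\infty(S^V\wedge K)$. Indeed, both come from algebras in spectra under the product, which is also the coproduct. Such an algebra is determined by its underlying spectrum with $SO(2)$-action [L, §2.4.3]. In both cases this is $K$ with the trivial action.

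Adjunction and result 4 now give natural bijections
$$[L,\Omega^\infty K]_{E_\infty}\cong[X,\Omega^\infty(S^V\wedge K)]_{SO(2)}\cong[(S^{-V}\wedge X)_{hSO(2)},K]=[\mathbb{CP}^\infty_{-1}\wedge X,K].$$
The spectrum $\mathbb{CP}^\infty_{-1}\wedge X$ is connective because $X$ is simply connected. By the Yoneda lemma, $L\simeq\Omega^\infty(\mathbb{CP}^\infty_{-1}\wedge X)$.

To finish, restrict (5) to one component, apply result 2, and use the splitting
$$\mathbb{CP}^\infty_{-1}\wedge X_+\simeq\mathbb{CP}^\infty_{-1}\vee(\mathbb{CP}^\infty_{-1}\wedge X).\qquad∎$$
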